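\documentclass[a4paper,12pt]{amsart}

\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Coh}{Coh}
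\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\ov}{\overline}

\title{Entropy spectra of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entropy spectrum of a triangulated category is the set of categorical entropies of its autoequivalences. We answer a question of Dimitrov, Haiden, Katzarkov and Kontsevich by showing that, for the derived category of a smooth projective variety modulo codimension two, it consists of the logarithms of the dynamical degrees of pseudo-automorphisms. We also construct a birationally invariant version of this category whose entropy spectrum is exactly the logarithm of the dynamical spectrum of Blanc and Cantat. We then turn to the derived category itself, and exhibit a Calabi--Yau threefold for which the entropy spectrum is dense in $[0,+\infty)$.
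\end{abstract}

\maketitle

\section{Introduction}

In \cite{DHKK}, Dimitrov, Haiden, Katzarkov and Kontsevich attach to an endofunctor $\Phi$ of a triangulated category $\cT$ with a generator a function $h_t(\Phi)$ of $t\in\R$, its \textit{categorical entropy} (see section \ref{catentropy}). They propose to study the \textit{entropy spectrum}
$$\Ent(\cT):=\{h_0(\Phi) \ | \ \Phi\in\Aut(\cT)\}.$$
Their model is the \textit{dynamical spectrum} $\Lambda(X):=\{\lambda_1(f) \ | \ f\in\Bir(X)\}$ of a smooth complex projective variety $X$, where $\lambda_1$ is the first dynamical degree. Blanc and Cantat \cite{BC} proved that the dynamical spectrum of a surface is closed and well ordered, and that it is discrete if and only if the surface is not rational.

To compare the two notions, the authors of \cite{DHKK} use the category $\D^b_{(1)}(X)$ of Meinhardt and Partsch \cite{MP}, the Verdier quotient of $\D^b(X)$ by the complexes supported in codimension at least two.

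\begin{question}[\cite{DHKK}, Question 4.5]\label{question}
What is the relation between the dynamical spectrum of $X$ and the entropy spectrum of $\D^b_{(1)}(X)$?
\end{question}

For an automorphism $f$, the entropy of $f^*$ on $\D^b(X)$ is the topological entropy of $f$ (\cite{DHKK}, \cite{KT}). The proof expresses the entropy through dimensions of $\Ext$ groups. This is not available in $\D^b_{(1)}(X)$, where these groups are often infinite dimensional.

The category $\D^b_{(1)}(X)$ is governed by the prime divisors of $X$. Using instead all the divisorial valuations of $\C(X)$, we define in section \ref{codimone} a triangulated category $\D^b_\bir(X)$ which has a generator and depends only on the function field. Let $\PsAut(X)\subseteq\Bir(X)$ be the group of \textit{pseudo-automorphisms}, that is, of birational maps which are isomorphisms in codimension one. Our first result answers Question \ref{question}.

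\begin{theorem}\label{mainone}
Let $X$ be a smooth complex projective variety of dimension at least $2$. Then
\begin{align*}
\Ent(\D^b_{(1)}(X))&=\{\log\lambda_1(f) \ | \ f\in\PsAut(X)\},\\
\Ent(\D^b_\bir(X))&=\{\log\lambda_1(f) \ | \ f\in\Bir(X)\}=\log\Lambda(X).
\end{align*}
\end{theorem}

More precisely, Theorem \ref{entropycodimone} computes the function $h_t$ for every autoequivalence of either category. It follows that $\Ent(\D^b_{(1)}(X))$ is always closed and discrete, and that it equals $\log\Lambda(X)$ when $\omega_X$ is nef, but not in general (Corollary \ref{cordiscrete}).

\medskip

The second half of the paper concerns the entropy spectrum of $\D^b(X)$ itself. If $h_0(\Phi)$ is always the logarithm of the spectral radius of $\Phi$ on the numerical Grothendieck group, then this spectrum is closed and discrete as well. This Gromov--Yomdin equality holds for curves \cite{Kikuta}, for varieties with ample or anti-ample canonical bundle \cite{KT} and for abelian varieties (\cite{Fan26}, \cite{Yos2}). It fails for certain compositions of a spherical twist with a line bundle, as shown by Fan \cite{Fan18} on Calabi--Yau hypersurfaces, by Ouchi \cite{Ouchi} on $K3$ surfaces and by Mattei \cite{Mattei} on surfaces with a $(-2)$-curve. Yoshida \cite{Yos1} proved that the discrepancy is unbounded on hyperk\"ahler manifolds. These results leave open whether $\Ent(\D^b(X))$ retains any of the properties found by Blanc and Cantat, even the weakest one: a gap between $0$ and the positive values. We show that it need not retain any of them.

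\begin{theorem}[see Theorem \ref{entropyschoen}]\label{maintwo}
There is a smooth projective Calabi--Yau threefold $Y$ with the following property. For all integers $a,b\ge1$ and $N\ge2$, there exists $\varphi\in\Aut(\D^b(Y))$ which acts on $H^*(Y,\C)$ with spectral radius $1$ and satisfies
$$h_0(\varphi)=\frac1N\log\big(4(N^2a^2-1)(N^2b^2-1)\big).$$
\end{theorem}

The variety $Y$ is one of Schoen's fibre products of rational elliptic surfaces \cite{Schoen}, and $\varphi$ is a translation composed with two spherical twists along rational curves. The proof occupies section \ref{density}.

\begin{corollary}\label{cordense}
In every dimension $d\ge3$ there is a smooth projective variety $X$ such that $\Ent(\D^b(X))$ is dense in $[0,+\infty)$. In particular, $\D^b(X)$ has autoequivalences of arbitrarily small positive entropy.
\end{corollary}

We do not address the case of surfaces in Corollary \ref{cordense}.

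\subsection*{Notations}
Varieties are irreducible and defined over $\C$, and autoequivalences are exact and $\C$-linear. For a bounded complex $V$ of finite dimensional vector spaces and $t\in\R$, we put
$$p_t(V):=\sum_{j\in\Z}\dim H^j(V)\,e^{-jt}.$$
This quantity is subadditive in distinguished triangles and multiplicative under tensor products, and $p_t(V[1])=e^tp_t(V)$.

\section{Preliminaries}

\subsection{Categorical entropy}\label{catentropy}

We follow \cite{DHKK}, section 2. Let $\cT$ be a triangulated category.

\begin{definition}
For $G,E\in\cT$ and $t\in\R$, the \textit{complexity} $\delta_t(G,E)\in[0,+\infty]$ is the infimum of the sums $\sum_{j=1}^ke^{n_jt}$ such that $E$ is a direct summand of an iterated extension of $G[n_1],\dots,G[n_k]$. The object $G$ is a \textit{generator} if $\delta_t(G,E)$ is finite for all $E$. In this case, the \textit{categorical entropy} of an autoequivalence $\Phi$ is
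$$h_t(\Phi):=\lim_{n\to\infty}\frac1n\log\delta_t(G,\Phi^nG).$$
\end{definition}

The limit exists and does not depend on $G$. It follows from the definition that $\delta_t(G,E[1])=e^t\delta_t(G,E)$, that $\delta_t(G,E)\le\delta_t(G,E\oplus E')$, and that
$$\delta_t(G,E_2)\le\delta_t(G,E_1)+\delta_t(G,E_3)$$
for every distinguished triangle $E_1\to E_2\to E_3$.

The derived category of a smooth projective variety has a generator \cite{Orlov}. The next two results will be used in section \ref{density} only.

\begin{proposition}[\cite{DHKK}, section 2.3]\label{extformula}
Let $X$ be smooth and projective, and let $G$ be a generator of $\D^b(X)$. For every $\Phi\in\Aut(\D^b(X))$,
$$h_t(\Phi)=\lim_{n\to\infty}\frac1n\log p_t\big(R\Hom(G,\Phi^nG)\big).$$
\end{proposition}

\begin{proposition}[\cite{KT}, \cite{Gromov}, \cite{Yomdin}]\label{GY}
For an automorphism $f$ of a smooth projective variety $X$, the following numbers are equal: the entropy $h_0(f^*)$ on $\D^b(X)$, the topological entropy of $f$, and the logarithm of the spectral radius of $f^*$ on $H^*(X,\C)$.
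\end{proposition}

\subsection{Dynamical degrees}

Let $X$ be smooth and projective of dimension $d$, and let $H$ be a very ample divisor. The degree of a divisor $D$ is $\deg D:=D\cdot H^{d-1}$. For $f\in\Bir(X)$, write $f=q\circ p^{-1}$, where $p,q$ are birational morphisms from a smooth projective variety, and put $\deg_H(f):=\deg(p_*q^*H)$. The \textit{first dynamical degree} of $f$ is
$$\lambda_1(f):=\lim_{n\to\infty}\deg_H(f^n)^{1/n}\ge1.$$
The limit exists, and depends neither on $H$ nor on the birational model \cite{DS}.

\subsection{Spherical twists}

Let $Y$ be a smooth projective threefold with $\omega_Y\simeq\cO_Y$. An object $F\in\D^b(Y)$ is \textit{spherical} if $R\Hom(F,F)\simeq\C\oplus\C[-3]$.

\begin{example}[\cite{ST}; \cite{Huy}, section 8.1]\label{exspherical}
If $C\subset Y$ is a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$, then $\cO_C$ is spherical.
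\end{example}

\begin{proposition}[\cite{ST}; \cite{Huy}, chapter 8]\label{twists}
A spherical object $F$ defines an autoequivalence $T_F$ of $\D^b(Y)$, with distinguished triangles
$$R\Hom(F,M)\otimes F\to M\to T_F(M).$$
We have $T_F(F)\simeq F[-2]$, and $\Phi\circ T_F\simeq T_{\Phi(F)}\circ\Phi$ for every autoequivalence $\Phi$. On cohomology, $T_F$ acts by $w\mapsto w-\langle v(F),w\rangle v(F)$, where $v(F)$ is the Mukai vector and $\langle-,-\rangle$ the Mukai pairing.
\end{proposition}

\section{Entropy in codimension one}\label{codimone}

Let $X$ be a smooth projective variety of dimension $d\ge2$, with function field $K$. Let $\Sigma_K$ be the set of divisorial valuations of $K$, that is, of orders of vanishing along prime divisors on normal birational models of $X$. Let $\Sigma_X\subset\Sigma_K$ be the subset given by the prime divisors of $X$. Throughout this section, $\Sigma$ denotes either $\Sigma_X$ or $\Sigma_K$.

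A birational map $f$ is the same thing as a $\C$-automorphism $f^*$ of $K$. Let $\Gamma_\Sigma$ be the group of those $f$ for which $v\mapsto v\circ f^*$ permutes $\Sigma$. Thus $\Gamma_{\Sigma_X}=\PsAut(X)$ and $\Gamma_{\Sigma_K}=\Bir(X)$.

We will define an abelian category $\cA_\Sigma$ such that $\D^b(\cA_{\Sigma_X})\simeq\D^b_{(1)}(X)$, and we will put $\D^b_\bir(X):=\D^b(\cA_{\Sigma_K})$. Theorem \ref{mainone} is then the case $t=0$ of the following statement.

\begin{theorem}\label{entropycodimone}
The category $\D^b(\cA_\Sigma)$ has a generator. Every autoequivalence $\Phi$ of $\D^b(\cA_\Sigma)$ determines a map $f\in\Gamma_\Sigma$ and an integer $m$ such that
$$h_t(\Phi)=\log\lambda_1(f)+mt\quad\text{for all }t\in\R.$$
Every pair $(f,m)\in\Gamma_\Sigma\times\Z$ occurs.
\end{theorem}

\subsection{Bounded divisors}

We view divisors as functions $\Sigma\to\Z$; for $\Sigma=\Sigma_K$ this is Shokurov's language of b-divisors. An element $u\in K^*$ gives the function $\dv(u):v\mapsto v(u)$. A divisor $D$ on $X$ gives a function $\ov D$, whose value at $v$ is the valuation of a local equation of $D$ at the centre of $v$. The map $D\mapsto\ov D$ is additive, sends effective divisors to non-negative functions, and sends the divisor of $u$ to $\dv(u)$.

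\begin{definition}
A function $B:\Sigma\to\Z$ is \textit{bounded} if $|B|\le\ov D$ for some effective divisor $D$ on $X$. Bounded functions form an ordered group $\Div_\Sigma$. The restriction of $B\in\Div_\Sigma$ to $\Sigma_X$ is a divisor on $X$, whose degree we denote by $\deg B$.
\end{definition}

Embed $X$ in a projective space with coordinates $x_i$, none of which vanishes identically on $X$. Let $H$ be the divisor cut out by $x_0$, and put $u_i:=x_0/x_i\in K^*$. Then
\begin{equation}\label{Hmax}
\ov H=\max_i\dv(u_i).
\end{equation}
For $f\in\Gamma_\Sigma$, define $(f^*B)(v):=B(v\circ f^*)$, so that $f^*\dv(u)=\dv(f^*u)$.

\begin{lemma}\label{domination}
\begin{enumerate}
\item For every effective divisor $D$ on $X$, there is a divisor $D'\ge D$ linearly equivalent to $(\deg D)H$.
\item For every $B\in\Div_\Sigma$ there is an integer $e\ge0$ with the following property: for every $f\in\Gamma_\Sigma$, we have $|f^*B|\le\ov{D_f}$ for some effective divisor $D_f$ of degree $e\deg_H(f)$.
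\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a finite linear projection $\pi:X\to\PP^d$ and take $D'=\pi^*\pi_*D$.

(2) By (1) we have $|B|\le B':=e\ov H+\dv(u)$ for some $e\ge0$ and $u\in K^*$. By (\ref{Hmax}), we have $f^*B'=\max_i\dv(w_i)$ with $w_i:=f^*(uu_i^e)$. Let $D_f$ be the restriction of $f^*B'$ to $\Sigma_X$. It is an effective divisor of degree $e\deg_H(f)$, because $f^*\ov H$ restricts to $p_*q^*H$. For each $i$, the difference between $D_f$ and the divisor of $w_i$ on $X$ is effective, so $\ov{D_f}\ge\dv(w_i)$ on the whole of $\Sigma$. Hence $\ov{D_f}\ge f^*B'\ge|f^*B|$.
\end{proof}

In particular, $\Gamma_\Sigma$ acts on $\Div_\Sigma$. By (\ref{Hmax}) and Lemma \ref{domination}(1), a function is bounded if and only if its absolute value is dominated by a finite sum of functions $|\dv(u)|$. Therefore $\Div_{\Sigma_K}$ depends only on $K$.

\subsection{The category $\cA_\Sigma$}

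We imitate the adelic description of coherent sheaves on a curve. For $v\in\Sigma$, let $\cO_v$ be the valuation ring and $\pi_v$ a uniformiser. Consider the families $M=(M_K,(M_v)_{v\in\Sigma})$ which consist of a $K$-vector space $M_K$, of $\cO_v$-modules $M_v$ generated by a finite number of elements independent of $v$, and of identifications $M_v\otimes K=M_K$. A morphism is a compatible family of linear maps. We obtain an abelian category $\widetilde\cA$, in which exactness is checked on components.

For $B\in\Div_\Sigma$ we have the objects
$$\cO(B):=\big(K,(\pi_v^{-B(v)}\cO_v)_v\big)\quad\text{and, if }B\ge0,\quad Q(B):=\big(0,(\cO_v/\pi_v^{B(v)})_v\big).$$
We write $\cO:=\cO(0)$. The non-zero morphisms $\cO(B_1)\to\cO(B_2)$ are the elements $u\in K^*$ such that $B_1\le B_2+\dv(u)$. For $B_2\ge0$ there is an exact sequence
\begin{equation}\label{basicseq}
0\to\cO(B_1)\to\cO(B_1+B_2)\to Q(B_2)\to0.
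\end{equation}

\begin{definition}
The full subcategory $\cA_\Sigma\subset\widetilde\cA$ consists of the objects $M$ for which there exist a basis of $M_K$ and a function $B\ge0$ in $\Div_\Sigma$ such that, for all $v$:
\begin{itemize}
\item the torsion submodule of $M_v$ is killed by $\pi_v^{B(v)}$,
\item the image of $M_v$ in $M_K$ lies between $\pi_v^{B(v)}L_v$ and $\pi_v^{-B(v)}L_v$, where $L_v$ is the $\cO_v$-span of the basis.
\end{itemize}
\end{definition}

If this holds for one basis, then it holds for any other after enlarging $B$. The category $\cA_{\Sigma_K}$ depends only on $K$. Let $\cS\subset\cA_\Sigma$ be the subcategory of objects with $M_K=0$. It is a Serre subcategory of $\widetilde\cA$, and its objects are the finite direct sums of objects $Q(B)$.

We will use twice the following theorem of Miyachi (\cite{Miyachi}, Theorem 3.2): the bounded derived category of the quotient of an abelian category $\cA$ by a Serre subcategory is the Verdier quotient of $\D^b(\cA)$ by the complexes with cohomology in that subcategory.

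\begin{lemma}\label{structure}
\begin{enumerate}
\item The subcategory $\cA_\Sigma\subset\widetilde\cA$ is abelian, and $M\mapsto M_K$ identifies $\cA_\Sigma/\cS$ with the category of finite dimensional $K$-vector spaces.
\item Every object of $\cA_\Sigma$ is the direct sum of an object of $\cS$ and of a torsion-free object. The latter is an iterated extension of objects $\cO(B)$.
\item Every object of $\D^b(\cA_\Sigma)$ is the direct sum of its shifted cohomology objects.
\item There is an equivalence $\D^b_{(1)}(X)\simeq\D^b(\cA_{\Sigma_X})$ sending $\cO_X(D)$ to $\cO(\ov D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a morphism of $\widetilde\cA$ has kernel and cokernel in $\cS$, then its source lies in $\cA_\Sigma$ if and only if its target does. For $M\in\cA_\Sigma$, lifting $\pi_v^{B(v)}L_v$ to $M_v$ for each $v$ gives such a morphism $\cO(-B)^{\oplus r}\to M$. Hence $\cA_\Sigma$ consists of the objects which become isomorphic to some $\cO^{\oplus r}$ in $\widetilde\cA/\cS$. In this quotient, the endomorphism ring of $\cO$ is $\varinjlim_B\Hom(\cO(-B),\cO)=K$. So the objects $\cO^{\oplus r}$ form a full subcategory equivalent to finite dimensional $K$-vector spaces. Up to isomorphisms, any morphism between them is a projection onto a summand followed by the inclusion of a summand. This subcategory is thus closed under kernels and cokernels, and both claims follow.

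(2) Split off the torsion of $M_v$ for each $v$ separately. If $M\ne0$ is torsion-free, a non-zero linear form on $M_K$ defines a morphism $M\to\cO(B)$ for $B$ large enough. Its image is some $\cO(B')$, and we conclude by induction on the rank.

(3) It suffices to show that every Yoneda extension $0\to M'\to P\to P'\to M\to0$ in $\cA_\Sigma$ is trivial. Let $I$ be the image of $P$ in $P'$. We have to find in $\cA_\Sigma$ an extension $Z$ of $M$ by $P$ whose push-out along $P\to I$ is $P'$.

Since $\cO_v$ is hereditary, there is such an extension $Z_v$ of $M_v$ by $P_v$ for each $v$, and the map $Z_v\to P'_v$ is surjective. Choose a basis $e_1,\dots,e_r$ of $M_K$ and lifts $e'_j\in P'_K$. Put $Z_K:=P_K\oplus M_K$, and extend $P_K\to P'_K$ to $Z_K$ by $e_j\mapsto e'_j$. Choose $B\in\Div_\Sigma$ such that $\pi_v^{B(v)}e'_j$ lies in the image of $P'_v$ for all $v$ and $j$, and lift this element to $z_{j,v}\in Z_v$. Identify $Z_v\otimes K$ with $Z_K$ by the identity of $P_K$ and by $z_{j,v}\mapsto\pi_v^{B(v)}e_j$. This gives the required extension $Z$ in $\widetilde\cA$. The $z_{j,v}$ define a monomorphism $P\oplus\cO(-B)^{\oplus r}\to Z$. Its cokernel is that of $\cO(-B)^{\oplus r}\to M$, which lies in $\cS$. Hence $Z\in\cA_\Sigma$.

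(4) Taking stalks defines an exact functor $\Coh(X)\to\cA_{\Sigma_X}$, whose kernel consists of the sheaves supported in codimension at least two. An object $M\in\cA_{\Sigma_X}$ agrees with a trivial bundle on the complement $U$ of finitely many prime divisors $v_1,\dots,v_s$. Each $M_{v_j}$ spreads out to a coherent sheaf on a neighbourhood $U_j$ of the generic point of $v_j$. After shrinking, $U_j$ avoids the other $v_i$ and the generic identification with the trivial bundle extends to $U_j\cap U$. These sheaves glue over $U\cup\bigcup_jU_j$, whose complement has codimension at least two, and the result extends to $X$. Morphisms glue in the same way. Thus $\cA_{\Sigma_X}$ is the quotient of $\Coh(X)$ by the above kernel, and Miyachi's theorem applies.
\end{proof}

\subsection{Complexity of line bundles}

Put $G:=\cO\oplus\cO(\ov H)$. The following estimate replaces Proposition \ref{extformula}.

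\begin{proposition}\label{estimate}
For every $t\in\R$ there is a constant $c>0$ such that, for every effective divisor $D$ on $X$ and every $B\in\Div_\Sigma$ with $|B|\le\ov D$,
$$c^{-1}(1+|\deg B|)\le\delta_t(G,\cO(B))\le c\,(1+\deg D).$$
In particular, $G$ is a generator of $\D^b(\cA_\Sigma)$.
\end{proposition}

\begin{proof}
Write $\delta:=\delta_t(G,-)$ and $k:=\deg D$. We begin with the upper bound. By (\ref{basicseq}) we have $\delta(Q(\ov H))\le1+e^t$, and then $\delta(\cO(k\ov H))\le1+k(1+e^t)$ by induction. Let $D'\ge D$ be linearly equivalent to $kH$, as in Lemma \ref{domination}. Since $\cO(\ov{D'})\simeq\cO(k\ov H)$, we obtain
$$\delta(Q(\ov{D'}))\le(k+1)(1+e^t).$$

For integers $0\le\beta\le\alpha$, the maps $x\mapsto(\pi_v^{\alpha-\beta}x,x)$ and $(y,z)\mapsto y-\pi_v^{\alpha-\beta}z$ form an exact sequence
$$0\to\cO_v/\pi_v^\alpha\to\cO_v/\pi_v^{2\alpha-\beta}\oplus\cO_v/\pi_v^{\beta}\to\cO_v/\pi_v^\alpha\to0.$$
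Applying this to all $v$ at once, we see that for $0\le B'\le\ov{D'}$ the object $Q(B')$ is a direct summand of a self-extension of $Q(\ov{D'})$. Therefore $\delta(Q(B'))\le2(k+1)(1+e^t)$. This applies to the positive and negative parts $B^\pm$ of $B$. Two further uses of (\ref{basicseq}) give
$$\delta(\cO(B))\le1+\delta(Q(B^+))+e^{-t}\delta(Q(B^-)),$$
which proves the upper bound. By Lemma \ref{structure}(2) and (\ref{basicseq}), $G$ is a generator.

For the lower bound, let $C$ be the generic complete intersection of $d-1$ members of $|H|$. It is a smooth projective curve over the function field of $|H|^{d-1}$. The image of the natural morphism $j:C\to X$ avoids every closed subset of codimension at least two, so $Lj^*$ factors through $\D^b_{(1)}(X)$. Forgetting the valuations outside $\Sigma_X$, we get an exact functor
$$\rho:\D^b(\cA_\Sigma)\to\D^b(\cA_{\Sigma_X})\simeq\D^b_{(1)}(X)\to\D^b(C),$$
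which sends $\cO(B)$ to a line bundle of degree $\deg B$. Put
$$\varepsilon(E):=p_t\big(R\Gamma(C,\rho(E)\otimes\rho(G))\big),$$
dimensions being taken over the base field of $C$. The function $\varepsilon$ is subadditive in triangles and additive on direct sums, and $\varepsilon(E[1])=e^t\varepsilon(E)$. Hence $\varepsilon(E)\le\varepsilon(G)\delta(E)$ for all $E$. By Riemann--Roch,
$$\varepsilon(\cO(B))\ge e^{-|t|}\big(|\deg B+\chi(\cO_C)|+|\deg B+H^d+\chi(\cO_C)|\big).$$
As $H^d>0$, the right-hand side is at least a positive constant times $1+|\deg B|$.
\end{proof}

\subsection{Autoequivalences and their entropy}

The equivalences of $\D^b_{(1)}(X)$ were classified by Meinhardt and Partsch \cite{MP}. We only need their action on the objects $\cO(B)$, and we give a proof which covers $\D^b_\bir(X)$ too.

\begin{proposition}\label{classification}
For every autoequivalence $\Phi$ of $\D^b(\cA_\Sigma)$ there exist $f\in\Gamma_\Sigma$, $m\in\Z$ and $B_0\in\Div_\Sigma$ such that
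$$\Phi(\cO(B))\simeq\cO(B_0+f^*B)[m]\quad\text{for all }B\in\Div_\Sigma.$$
\end{proposition}

\begin{proof}
Call a complex \textit{torsion} if its cohomology lies in $\cS$. We first show that $\Phi$ preserves torsion complexes. If $E$ is not torsion, then one of its cohomology objects has a non-zero maximal torsion-free quotient $M$, and we get a morphism of unital $\C$-algebras $\End(E)\to\End(M)$. The space $\Hom(\cO(B_1),\cO(B_2))$ embeds in the space of sections of a line bundle on $X$, so $\End(M)$ is finite dimensional by Lemma \ref{structure}(2). Consequently, there is no morphism of unital $\C$-algebras from the field $\C(z)$ to $\End(E)$.

On the other hand, since $d\ge2$, each $\cO_v$ contains an element whose residue is transcendental over $\C$, and so contains a copy of $\C(z)$. Hence $\C(z)$ does map to $\End(Q(B))=\prod_v\cO_v/\pi_v^{B(v)}$. Thus $\Phi(Q(B))$ is torsion for all $B\ge0$, and $\Phi$ preserves torsion complexes. So does $\Phi^{-1}$.

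By Lemma \ref{structure}(1) and Miyachi's theorem, $\Phi$ induces an autoequivalence of the bounded derived category of finite dimensional $K$-vector spaces. It sends $K$ to some $K[m]$, and acts on $\End(K)=K$ by a $\C$-automorphism $f^*$, with $f\in\Bir(X)$. After a shift we may assume that $m=0$, and we fix an isomorphism $\Phi(\cO)_K\simeq K$. The canonical isomorphisms $\cO(B)_K=\cO_K$ then identify each $\Phi(\cO(B))_K$ with $K$.

As $\End(\cO(B))=\C$, the object $\Phi(\cO(B))$ is indecomposable. By Lemma \ref{structure}(2) and (3), it is a torsion-free object of $\cA_\Sigma$. So it is identified with $\cO(\psi(B))$ for a well-defined $\psi(B)\in\Div_\Sigma$, and $\Phi$ sends a morphism $u:\cO(B_1)\to\cO(B_2)$ to $f^*u$. Since $\Phi$ is fully faithful, for all $u\in K^*$ we have
$$B_1\le B_2+\dv(u)\iff\psi(B_1)\le\psi(B_2)+\dv(f^*u).$$
It follows that $\psi$ is an embedding of ordered sets, and that
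\begin{equation}\label{equivariance}
\psi(B+\dv(u))=\psi(B)+\dv(f^*u).
\end{equation}
The same argument for $\Phi^{-1}$ shows that the image of $\psi$ meets every class modulo principal divisors. By (\ref{equivariance}), $\psi$ is therefore bijective.

Put $B_0:=\psi(0)$ and $\psi_0:=\psi-B_0$. This is an automorphism of the ordered set $\Div_\Sigma$, so it commutes with finite maxima. It fixes $0$ and satisfies (\ref{equivariance}). Let $\mathbf 1_v\in\Div_\Sigma$ be the indicator function of $v$. For $k\ge1$, the functions $k\mathbf 1_v$ are exactly those $B\ge0$ for which the interval $[0,B]$ is a chain with $k+1$ elements. Hence there is a permutation $\sigma$ of $\Sigma$ with $\psi_0(k\mathbf 1_v)=k\mathbf 1_{\sigma(v)}$ for all $k\ge0$. For $B\ge0$ we have $B(v)=\max\{k \ | \ k\mathbf 1_v\le B\}$, and therefore
$$\psi_0(B)(\sigma(v))=B(v).$$
Applying this to $\max(\dv(u),0)$ and to $\max(\dv(u^{-1}),0)$, we find $\sigma(v)(f^*u)=v(u)$ for all $u\in K^*$. Thus $f\in\Gamma_\Sigma$, and $\psi_0(B)=f^*B$ whenever $B\ge0$.

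Finally, (\ref{Hmax}) and (\ref{equivariance}) give, for any $B$,
$$\psi_0(B+\ov H)=\max_i\psi_0(B+\dv(u_i))=\psi_0(B)+f^*\ov H.$$
By Lemma \ref{domination}(1), we have $B+e\ov H+\dv(u)\ge0$ for some $e\ge0$ and $u\in K^*$. We conclude that $\psi_0(B)=f^*B$ for all $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropycodimone}]
Let $f$, $m$ and $B_0$ be as in Proposition \ref{classification}. Composing with $[-m]$ changes $h_t$ by $-mt$, so we may assume that $m=0$. For $n\ge1$ we have
$$\Phi^nG\simeq\cO(B_n)\oplus\cO(B_n+(f^n)^*\ov H),\qquad B_n:=\sum_{k=0}^{n-1}(f^k)^*B_0.$$
The degrees of the two summands differ by $\deg_H(f^n)$, so one of these degrees has absolute value at least $\deg_H(f^n)/2$. By Lemma \ref{domination}(2), both functions are bounded by an effective divisor of degree at most a constant times $\sum_{k\le n}\deg_H(f^k)$. Proposition \ref{estimate} thus yields a constant $c'>0$ such that
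$$\frac{1}{c'}\deg_H(f^n)\le\delta_t(G,\Phi^nG)\le c'\sum_{k=0}^n\deg_H(f^k)\quad\text{for all }n\ge1.$$
Since $\lambda_1(f)\ge1$, both sides have exponential growth rate $\log\lambda_1(f)$.

Conversely, every $f\in\Gamma_\Sigma$ acts on $\cA_\Sigma$ by transport of structure, sending $\cO(B)$ to $\cO(f^*B)$. Composing with shifts, we obtain all pairs $(f,m)$.
\end{proof}

\begin{corollary}\label{cordiscrete}
The set $\Ent(\D^b_{(1)}(X))$ is contained in $\log\Lambda(X)$, and has finitely many elements below any given bound. The inclusion is an equality if $\omega_X$ is nef, and it is strict if $X=\PP^d$.
\end{corollary}

\begin{proof}
A pseudo-automorphism $f$ acts on the N\'eron--Severi lattice, with $(f^n)^*=(f^*)^n$, and preserves the pseudo-effective cone. The class of $H$ is interior to this cone, and the degree is positive on its non-zero elements. Hence $\lambda_1(f)$ is the spectral radius of $f^*$. Integer matrices of fixed size and bounded spectral radius have finitely many characteristic polynomials, whence the finiteness.

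If $\omega_X$ is nef, then $\Bir(X)=\PsAut(X)$. For $\PP^d$, pseudo-automorphisms are linear, whereas the birational map $(x_1,x_2,x_3,\dots)\mapsto(x_2,x_1+x_2^2,x_3,\dots)$ has $\lambda_1=2$.
\end{proof}

\begin{remark}
Combining Theorem \ref{mainone} with the results of \cite{BC} recalled in the introduction, we see that a surface $X$ is rational if and only if $\Ent(\D^b_\bir(X))$ is not discrete.
\end{remark}

\section{Density of the entropy spectrum on a threefold}\label{density}

Take a pencil of plane cubics with nine distinct base points, all of whose members are reduced and irreducible. Blowing up the base points gives a rational elliptic surface $\pi:S\to\PP^1$. Let $P_0$ and $P_1$ be two of the exceptional curves, and take $P_0$ as zero section. For $k\in\Z$, let $P_k$ be the $k$-th multiple of $P_1$ in the Mordell--Weil group. The translation by $P_1$ extends to an automorphism $\tau$ of $S$, with $\tau(P_k)=P_{k+1}$. We will see in Lemma \ref{sections} that the $P_k$ are pairwise distinct.

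Let $\Delta\subset\PP^1$ be the countable set formed by the critical values of $\pi$ and by the points of $\pi(P_k\cap P_l)$ for $k\ne l$. A very general $\gamma\in\mathrm{PGL}_2(\C)$ satisfies $\gamma(\Delta)\cap\Delta=\emptyset$. We fix such a $\gamma$ and put
$$Y:=\{(x,y)\in S\times S \ | \ \pi(x)=\gamma(\pi(y))\}.$$
The fibrations $\pi$ and $\gamma\circ\pi$ have connected fibres and no common critical value, so $Y$ is smooth and connected. It is an anticanonical divisor of $S\times S$, so $\omega_Y\simeq\cO_Y$. This is one of the Calabi--Yau threefolds of Schoen \cite{Schoen}.

For $k,l\in\Z$, the curve $C_{k,l}:=(P_k\times P_l)\cap Y$ is a section of $Y\to\PP^1$. Its normal bundle is the sum of those of $P_k$ and $P_l$, that is, $\cO(-1)^{\oplus2}$. By Example \ref{exspherical}, the sheaf $E_{k,l}:=\cO_{C_{k,l}}$ is spherical.

Fix integers $a,b\ge1$ and $N\ge2$. Let $g$ be the restriction to $Y$ of $\tau^a\times\tau^b$, and set
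$$\varphi:=T_{E_{0,0}}\circ T_{E_{0,Nb}}\circ g_*.$$
This section is devoted to the following precise form of Theorem \ref{maintwo}.

\begin{theorem}\label{entropyschoen}
The autoequivalence $\varphi$ acts on $H^*(Y,\C)$ with spectral radius $1$, and for all $t\in\R$,
$$h_t(\varphi)=\frac1N\log\big((N^2a^2-1)(N^2b^2-1)(1+e^{-t})^2\big).$$
\end{theorem}

As in \cite{Fan18}, \cite{Ouchi} and \cite{Mattei}, we compute $\Ext$ groups by iterating the triangle which defines a twist. In our situation the translates of either curve under $g$ are pairwise disjoint, and the two orbits meet so sparsely that these groups are multiplied only once every $N$ iterations.

\subsection{The configuration of curves}

\begin{lemma}\label{sections}
We have $P_k\cdot P_l=(k-l)^2-1$. In particular, $P_k\ne P_l$ if $k\ne l$.
\end{lemma}

\begin{proof}
Using $\tau$, we may assume that $l=0$. The divisors $P_k$ and $kP_1-(k-1)P_0$ are linearly equivalent on the generic fibre. All fibres being reduced and irreducible, we get $P_k\sim kP_1-(k-1)P_0+n\mathfrak f$, where $\mathfrak f$ is a fibre and $n\in\Z$. Now $P_0\cdot P_1=0$ and every $P_k$ has square $-1$. Hence $-1=-k^2-(k-1)^2+2n$, so $n=k^2-k$ and $P_k\cdot P_0=k-1+n=k^2-1$.
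\end{proof}

\begin{lemma}\label{exts}
Let $(k,l)\ne(k',l')$. If $k\ne k'$ and $l\ne l'$, then $R\Hom(E_{k,l},E_{k',l'})=0$. Otherwise,
$$R\Hom(E_{k,l},E_{k',l'})\simeq\C^r[-1]\oplus\C^r[-2],\qquad r=(k-k')^2+(l-l')^2-1.$$
\end{lemma}

\begin{proof}
In the first case, a common point $(x,y)$ of the two curves would satisfy $\pi(x)\in\Delta\cap\gamma(\Delta)$. So the curves are disjoint.

In the second case, assume for instance that $k=k'$. The curves $C:=C_{k,l}$ and $C':=C_{k,l'}$ lie in the surface $W:=(P_k\times S)\cap Y$, and the second projection identifies $(W,C,C')$ with $(S,P_l,P_{l'})$. By Lemma \ref{sections}, the scheme $C\cap C'$ has length $r$. For any line bundle $L$ on $W$, the resolution of $\cO_C$ by $\cO_W(-C)\to\cO_W$ gives $R\Hom_W(L\otimes\cO_C,\cO_{C'})\simeq\C^r[-1]$. The inclusion $i:W\to Y$ of a smooth divisor yields a distinguished triangle
$$\cO_C\otimes i^*\cO_Y(-W)[1]\to Li^*i_*\cO_C\to\cO_C$$
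(\cite{Huy}, Corollary 11.4). We apply $R\Hom_W(-,\cO_{C'})$ and conclude by adjunction.
\end{proof}

\begin{lemma}\label{subexp}
The automorphism $g$ acts on $H^*(Y,\C)$ with spectral radius $1$. For all $E,E'\in\D^b(Y)$, $t\in\R$ and $\eta>0$, we have $p_t(R\Hom(E,g_*^nE'))=O(e^{\eta n})$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
The isometry $\tau^*$ of $H^2(S,\Z)$ fixes the isotropic class $\mathfrak f$, and the lattice $\mathfrak f^\perp/\Z\mathfrak f$ is negative definite. So the eigenvalues of $\tau^*$ are roots of unity. By Proposition \ref{GY}, the map $\tau^a\times\tau^b$ has zero topological entropy, and hence so do $g$ and $g^{-1}$. The same proposition then gives the first claim, together with $h_0(g_*)=0$.

The case $t=0$ of the second claim follows from Proposition \ref{extformula}, applied to a generator having $E$ and $E'$ as direct summands. The general case follows because $\Ext^j(E,g_*^nE')$ vanishes for $j$ outside a finite range independent of $n$.
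\end{proof}

\subsection{Computation of the entropy}

For $k\ge0$ we put
\begin{align*}
F_{2k}&:=E_{ka,kb}, & s(2k)&:=2k+1,\\
F_{2k+1}&:=E_{ka,(k+N)b}, & s(2k+1)&:=2k+2N.
\end{align*}
Then $g_*F_i\simeq F_{i+2}$, and Proposition \ref{twists} gives
\begin{equation}\label{iterate}
\varphi^n\simeq T_{F_0}\circ T_{F_1}\circ\cdots\circ T_{F_{2n-1}}\circ g_*^n.
\end{equation}
For $i<j$, the pairs of indices defining $F_i$ and $F_j$ have a common coordinate only when $j=s(i)$. By Lemma \ref{exts},
\begin{equation}\label{orthogonal}
R\Hom(F_i,F_j)=0\quad\text{for }j>i,\ j\ne s(i).
\end{equation}
Fix $t\in\R$ and put $W_i:=R\Hom(F_i,F_{s(i)})[1]$. By the same lemma, $w_i:=p_t(W_i)$ depends only on the parity of $i$, and
$$w_0=(N^2b^2-1)(1+e^{-t}),\qquad w_1=(N^2a^2-1)(1+e^{-t}).$$
Both numbers are larger than $1$.

Given $n\ge1$ and $M\in\D^b(Y)$, define $M_{2n}:=M$ and, for $0\le i<2n$,
$$M_i:=T_{F_i}(M_{i+1}),\qquad V_i:=R\Hom(F_i,M_{i+1}).$$
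We set $V_i:=0$ for $i\ge2n$. For $0\le i<2n$ there is a distinguished triangle
\begin{equation}\label{step}
M_{i+1}\to M_i\to V_i\otimes F_i[1].
\end{equation}

\begin{proposition}\label{recursion}
For $0\le i<2n$, there is a distinguished triangle
$$R\Hom(F_i,M)\to V_i\to W_i\otimes V_{s(i)}.$$
\end{proposition}

\begin{proof}
Apply $R\Hom(F_i,-)$ to the sequence $M=M_{2n}\to M_{2n-1}\to\cdots\to M_{i+1}$. By (\ref{orthogonal}) and (\ref{step}), every arrow becomes an isomorphism, except $M_{s(i)+1}\to M_{s(i)}$. This arrow occurs only if $s(i)<2n$, and its cone becomes $W_i\otimes V_{s(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropyschoen}]
We must show that $h_t(\varphi)=\frac1N\log(w_0w_1)$. Note that $s(s(i))=i+2N$.

For the lower bound, take $n=qN$ with $q\ge1$, and $M=g_*^nF_0\simeq F_{2n}$. By (\ref{iterate}), $M_0\simeq\varphi^nF_0$. Consider the indices $i_\nu:=s^\nu(0)$ for $0\le\nu\le2q$; the last one is $i_{2q}=2n$. Proposition \ref{recursion} and (\ref{orthogonal}) give
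$$V_{i_{2q-1}}\simeq W_{i_{2q-1}}[-1],\qquad V_{i_\nu}\simeq W_{i_\nu}\otimes V_{i_{\nu+1}}\quad\text{for }\nu<2q-1.$$
Hence $p_t(V_0)=e^{-t}(w_0w_1)^q$. Since $T_{F_0}^{-1}(F_0)\simeq F_0[2]$, we have $R\Hom(F_0,M_0)\simeq V_0[-2]$, and so
$$p_t\big(R\Hom(F_0,\varphi^{qN}F_0)\big)=e^{-3t}(w_0w_1)^q.$$
Proposition \ref{extformula}, applied to a generator having $F_0$ as a direct summand, shows that $h_t(\varphi)\ge\frac1N\log(w_0w_1)$.

For the upper bound, let $G$ be a generator and take $M=g_*^nG$, so that $M_0\simeq\varphi^nG$. Fix $\eta>0$. For $i<2n$, the object $F_i$ is the image of $F_0$ or $F_1$ under $g_*^k$ for some $0\le k<n$. By Lemma \ref{subexp}, there is a constant $c$, independent of $n$ and $i$, such that
$$p_t(R\Hom(G,M)),\quad p_t(R\Hom(F_i,M))\quad\text{and}\quad p_t(R\Hom(G,F_i))$$
are all at most $ce^{\eta n}$. Proposition \ref{recursion} gives $p_t(V_i)\le ce^{\eta n}+w_i\,p_t(V_{s(i)})$. The sequence $i,s(i),s^2(i),\dots$ has at most $2\lceil n/N\rceil\le2n$ terms smaller than $2n$, and their parities alternate. Therefore
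$$p_t(V_i)\le2nce^{\eta n}(w_0w_1)^{\lceil n/N\rceil}.$$
Using the triangles (\ref{step}), we obtain
\begin{align*}
p_t(R\Hom(G,\varphi^nG))&\le p_t(R\Hom(G,M))+e^t\sum_{i=0}^{2n-1}p_t(V_i)\,p_t(R\Hom(G,F_i))\\
&\le ce^{\eta n}+4n^2c^2e^{t+2\eta n}(w_0w_1)^{\lceil n/N\rceil}.
\end{align*}
Thus $h_t(\varphi)\le\frac1N\log(w_0w_1)+2\eta$, and we let $\eta$ tend to $0$.

It remains to examine the action on cohomology. The Mukai vector $v(E_{k,l})$ lies in $H^4\oplus H^6$, so $\langle v(E_{k,l}),w\rangle$ depends only on the components of $w$ in $H^0\oplus H^2$. By Proposition \ref{twists}, each twist $T_{E_{k,l}}$ preserves the filtration by the subspaces $H^{\ge j}(Y,\C)$ and acts trivially on its graded pieces. So $\varphi$ has the same eigenvalues as $g_*$, and Lemma \ref{subexp} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordense}]
Let $x\ge0$. Take $b=1$ and $a=\lceil e^{xN/2}\rceil$ in Theorem \ref{entropyschoen}. Then $h_0(\varphi)$ is positive, and
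$$h_0(\varphi)=x+O\Big(\frac{\log N}{N}\Big)\quad\text{as }N\to\infty.$$
Hence $\Ent(\D^b(Y))$ is dense in $[0,+\infty)$.

For $d>3$, put $X:=Y\times Z$, where $Z$ is any smooth projective variety of dimension $d-3$. If $G$ and $G'$ generate $\D^b(Y)$ and $\D^b(Z)$, then $G\boxtimes G'$ generates $\D^b(X)$. The K\"unneth formula and Proposition \ref{extformula} give $h_0(\varphi\boxtimes\mathrm{id})=h_0(\varphi)$.
\end{proof}

\begin{remark}
All the autoequivalences $\varphi$ lie in the subgroup generated by $T_{E_{0,0}}$ and by the two translations $\tau\times\mathrm{id}$ and $\mathrm{id}\times\tau$. So a group with three generators already has a dense set of entropies. By contrast, Corollary \ref{cordiscrete} shows that $\Ent(\D^b_{(1)}(Y))=\log\Lambda(Y)$ is discrete.
\end{remark}

\end{document}
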